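# A short proof of the Kudla–Rapoport formula for Krämer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kudla–Rapoport formula for Krämer models in every rank by showing that both sides obey the same three rules, which have only one solution. The proof does not use the rank 2 case, quasi-canonical liftings, or any computation of horizontal intersections. The correction terms on the analytic side come from Lagrange interpolation.

## 1. Introduction

### 1.1. The theorem

Let $F_0$ be a $p$-adic field with $p$ odd and residue field $\mathbb F_q$. Let $F=F_0(\pi)$, where $\pi^2=\pi_0$ is a uniformizer of $F_0$. Write $O_0\subset O$ for the rings of integers and normalize $v(\pi)=1$. Let $\breve F$ be the completed maximal unramified extension of $F$, with integers $\breve O$, residue field $\kappa$ and Frobenius $\sigma$. Let $\chi$ be the quadratic character of $F/F_0$; on units it is the Legendre symbol. Fix an additive character $\psi$ of $F_0$ of conductor $O_0$.

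**Lattices.** A lattice is a nondegenerate hermitian $O$-lattice $L$, with form linear in the first variable. Its dual is $L^\sharp$. In rank $n$ its sign is $\chi(L)=\chi((-1)^{n(n-1)/2}\det L)$. Let $I_n^\eta$ be the unimodular lattice of rank $n$ and sign $\eta$, and put
$$H_a=\begin{pmatrix}0&\pi^a\\(-\pi)^a&0\end{pmatrix}.$$
Every lattice is an orthogonal sum of lines and of planes $H_a$ with $a$ odd [Ja].

An integral lattice splits as $L=I\perp L_+$, with $I$ unimodular and $(L_+,L_+)\subset\pi O$. Its *type* $t(L)=\operatorname{rank}L_+$ is the dimension of the radical of the quadratic space $\bar L=L/\pi L$. It has *full type* if $L=L_+$. Put $d(L)=[L^\sharp:L]^{1/2}$, a power of $q$. A *vertex lattice* satisfies $\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp$.

**Geometric side.** The Krämer model $\mathcal N=\mathcal N_n$ over $\operatorname{Spf}\breve O$ classifies the following data:

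- a principally polarized strict formal $O_0$-module $X$ of dimension $n$, with an $O$-action $\iota$ on which the Rosati involution is conjugation;
- a structure-preserving quasi-isogeny, modulo $\pi$, to a fixed supersingular object $\mathbb X$;
- a hyperplane $\mathcal F\subset\operatorname{Lie}X$ such that $\iota(\pi)$ acts by $-\pi$ on $\mathcal F$ and by $\pi$ on $\mathcal Q=\operatorname{Lie}X/\mathcal F$.

Let $\mathbb Y$ be the one-dimensional object over $\kappa$, and let $\mathcal G$ be its canonical lifting with $\iota(\pi)=-\pi$ on $\operatorname{Lie}\mathcal G$. The hermitian space $\mathbb V=\operatorname{Hom}_O(\mathbb Y,\mathbb X)\otimes\mathbb Q$ determines $\mathcal N$, and every hermitian space occurs. For a subset $S\subset\mathbb V$, let $\mathcal Z(S)$ be the locus where all $x\in S$ lift to homomorphisms $\mathcal G\to X$. For a lattice $L\subset\mathbb V$ with basis $x_1,\dots,x_n$, put
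$$\operatorname{Int}(L)=\chi\big(\mathcal N,\mathcal O_{\mathcal Z(x_1)}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}\mathcal O_{\mathcal Z(x_n)}\big).$$

**Analytic side.** Let $\mathcal S_j$ be the group of hermitian $n\times n$ matrices with entries in $\pi^jO$. Let $T$ be a Gram matrix of $L$, and write $T(x)$ for the Gram matrix of a tuple $x$. For a lattice $N$ with $(N,N)\subset\pi^{-1}O$, the local density is
$$\alpha(N,L)=q^{jn^2}\operatorname{vol}\{x\in N^n:T(x)\in T+\pi_0^j\mathcal S_{-1}\}\qquad(j\gg0,\ \operatorname{vol}N^n=1).\tag{1}$$
For a Laurent polynomial $f$ in $q^k$, put $\partial f=(\log q)^{-1}\frac{df}{dk}\big|_{k=0}$. Thus $\partial\alpha(N\perp H_{-1}^k,L)$ is the quantity $2\alpha'(N,L)$ of [HSY].

For $0\le i\le n/2$ let $N_i^\eta=H_{-1}^i\perp I_{n-2i}^\eta$, where $\eta=1$ if $2i=n$. With $\epsilon=\chi(L)$ and $M=I_n^{-\epsilon}$, define
$$\partial\mathrm{Den}(L)=\frac{\partial\alpha(M\perp H_{-1}^k,L)+\sum_{i\ge1}c_i\,\alpha(N_i^\epsilon,L)}{\alpha(M,M)}.$$
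The $c_i$ are the unique solution of the triangular system $\partial\mathrm{Den}(N_j^\epsilon)=0$ for $j\ge1$.

**Theorem 1.** *For every $n\ge1$ and every lattice $L\subset\mathbb V$ of rank $n$, we have $\operatorname{Int}(L)=\partial\mathrm{Den}(L)$.*

### 1.2. Earlier proofs

The case $n=2$ is due to Shi [Sh] and He–Shi–Yang [HSY2]. He–Shi–Yang [HSY] formulated the general statement, and their main theorem is the case $n=3$. They use the case $n=2$, explicit density polynomials, and a decomposition of special cycles along the Bruhat–Tits tree.

He–Li–Shi–Yang [HLSY] proved it for all $n$, by the method of Li–Zhang [LZ1, LZ2]. They split both sides into horizontal and vertical parts, and match the horizontal parts using the rank 2 computations. They construct a Bruhat–Tits stratification of $\mathcal N$. Two sections of combinatorial identities then establish formula (2) below, and a further section computes its partial Fourier transform. This remains the proof quoted in recent work such as [Chi], and I know of no other.

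### 1.3. What is new

Theorem 1 and formula (2) are known. The new contribution is the following route to them.

Consider real functions $f$ on isometry classes of integral lattices of all ranks $\ge1$, extended by zero to nonintegral lattices. Given $L$, adjoin an orthogonal vector $w$ of norm $\nu\in O_0\setminus\{0\}$. For $u\in L^\sharp/L$ put
$$L_u=L+O(u+w)\subset L_F\perp Fw.$$
The three rules, for integral $L$, are:

- **(R1)** If $L$ has rank 1, then $f(L)=1$.
- **(R2)** If $\nu$ is a unit, then $f(L\perp Ow)-f(L)$ is $(-1)^{\operatorname{rank}L}$ when $L$ is unimodular, and $0$ otherwise.
- **(R3)** If $L$ has full type and rank at least 2, then
$$\sum_{u\in L^\sharp/L}f(L_u)=\begin{cases}-d(L)f(L)&\text{if $\nu$ is a unit,}\\0&\text{otherwise.}\end{cases}$$

Put $b_s=\prod_{i=1}^s(1-q^{2i})$, and for $P$ integral of rank $n$ define
$$\gamma(P)=\begin{cases}b_s&t(P)=2s+1,\\(1-\chi(P_+)q^s)\,b_{s-1}&t(P)=2s>0,\\ \tfrac12\big(1+(-1)^{n-1}\big)&t(P)=0.\end{cases}$$
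Sums over $P\supset L$ run over the finitely many integral lattices in $L_F$ containing $L$. Since $\operatorname{Int}$ vanishes on nonintegral lattices (see (F3) below), there is a unique function $g$ with $\operatorname{Int}(L)=\sum_{P\supset L}g(P)$ for all $L$.

**Theorem 2.**

*(a) At most one function satisfies (R1)–(R3).*

*(b) The function $\gamma$ satisfies them, and*
$$\partial\mathrm{Den}(L)=\sum_{P\supset L}\gamma(P).\tag{2}$$

*(c) The function $g$ satisfies them.*

Hence $g=\gamma$, which proves Theorem 1. The case $n=3$ uses only lattices of rank at most 3.

Three new steps shorten the proof.

1. A maximum principle (§2) shows that vertical information determines everything, including the case $n=2$.
2. Replacing $H_{-1}$ by $H_0$ absorbs all the correction terms (§3.1).
3. One Chern class computation gives the Fourier transform of the intersection numbers with any vertical curve (§5).

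Several ideas are borrowed. Fourier analysis of vertical intersections and the argument of Lemma 5 come from [LZ1, LZ2]. Translation invariance on curves is from [HLSY], and Lemma 4(b) is Howard's obstruction argument [Ho]. The class $\xi$ in §6 is the difference cycle of [HSY]. Summation over overlattices goes back to [Ki, CY]. No result of [HSY], [HLSY], [Sh] or [HSY2] is used.

### 1.4. Quoted results

Besides Grothendieck–Messing theory and standard intersection theory [Fu], we use the following foundations.

- **(F1)** [Kr] The formal scheme $\mathcal N_n$ is regular of dimension $n$ and flat over $\breve O$.
- **(F2)** [Ho, Prop. 4.3, Cor. D] For $x\neq0$, $\mathcal Z(x)$ is a Cartier divisor. The number $\operatorname{Int}(L)$ is independent of the basis.
- **(F3)** [RTW, §2, Prop. 4.1, Thm. 1.1] The Dieudonné module of a $\kappa$-point is a unimodular lattice $\mathsf M\subset\mathbb V\otimes_F\breve F$, with $\operatorname{Lie}X=\mathsf M/\pi\sigma^{-1}\mathsf M$. Thus the point lies on $\mathcal Z(x)$ exactly when $x\in\mathsf M$. Every such $\mathsf M$ contains a vertex lattice of $\mathbb V$, and $\mathcal Z(\Lambda)_{\rm red}$ is projective for each vertex lattice $\Lambda$. (The reference treats the model without $\mathcal F$, over which $\mathcal N$ is projective.)
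- **(F4)** [Gr, Prop. 3.3] $\operatorname{End}_{O_0}(\mathcal G\bmod\pi^m)=O+\pi^{m-1}\operatorname{End}_{O_0}(\mathbb Y)$.
- **(F5)** [dJO, 2.17] An isoclinic $p$-divisible group over $\kappa[[t]]$ is isogenous to a constant one.

As in [HSY] and [HLSY], foundations written for $F_0=\mathbb Q_p$ are used in their relative form, through the Dieudonné theory of [ACZ].

## 2. Uniqueness

We prove Theorem 2(a). Let $\delta$ be the difference of two solutions. It vanishes in rank 1, is unchanged by adding a unimodular summand, and satisfies (R3).

Define $a(P)$ by $(P^\sharp,P^\sharp)=\pi^{-a(P)}O$. Suppose $\delta(P)\neq0$ for some $P$, and put $d=d(P)$. There are only finitely many lattices of full type with this $d$. Among all lattices with this $d$ and $\delta\ne0$, we may therefore choose $P$ with $a=a(P)$ maximal and, subject to that, $|\delta(P)|$ maximal. We may assume that $P$ has full type and rank $n\ge2$.

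For fixed $L$ and $w$, all the $L_u$ have the same determinant. The dual $L_u^\sharp$ is spanned by $w^*=w/\nu$ and the vectors $y_u=y-(y,u)w^*$ for $y\in L^\sharp$. We have
$$(y_u,w^*)=-(y,u)/\nu,\qquad (y_u,y'_u)=(y,y')+(y,u)\overline{(y',u)}/\nu.\tag{3}$$

**Case 1: $n\ge3$ and $a$ is even.** Write $P=L\perp Ow$ with $v(\nu)=a>0$. If $u\notin L$, then some $(y,u)$ is nonintegral. So $a(L_u)>a$ by (3), and $\delta(L_u)=0$. Now (R3) gives $\delta(P)=0$.

**Case 2: $n\ge3$ and $a$ is odd.** Write $P=P'\perp H_a$, and let $f_1,f_2$ be the standard basis of $H_a$. The vectors $e=\pi f_1+f_2$ and $w=f_1-f_2/\pi$ are orthogonal, of norms $2\pi^{a+1}$ and $\nu=2\pi^{a-1}$. With $L=P'\perp Oe$ we have $P=L_{e/\pi}$.

Suppose $a(L_u)\le a$, where $u=u'+ce$ with $u'\in P'_F$. For $y\in P'^\sharp$, formula (3) gives $\operatorname{Nm}(y,u')\in\pi^{-1}O$. Hence $u'\in P'$. For $y=e/(e,e)$ it gives
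$$(y_u,y_u)=\frac{1-\operatorname{Nm}(\pi c)}{2\pi^{a+1}},$$
so $\pi c\equiv\pm1\pmod\pi$.

Thus only $u=\pm e/\pi$ contribute to (R3), and both give lattices isometric to $P$. The left side is $2\delta(P)$. The right side is zero: this is clear if $a>1$, and if $a=1$ then $d(L)=d$ and $a(L)=2>a$, so $\delta(L)=0$.

**Case 3: $n=2$.** Take $L=P$ and $\nu$ a unit. Since $\delta(L_0)=\delta(P)$, rule (R3) reads
$$(d+1)\,\delta(P)=-\sum_{u\ne0}\delta(L_u).$$
We claim that, for suitable $\nu$, every integral $L_u$ has $a(L_u)\ge a$, with equality for at most $d$ classes $u$. One of these classes is $u=0$. The claim therefore gives $(d+1)|\delta(P)|\le(d-1)|\delta(P)|$, a contradiction.

Suppose $P=H_a$ with $a$ odd, so $d=q^a$. Let $m\ge0$ be minimal with $\pi^mu\in P$. If $2m>a$, then (3) gives $a(L_u)\ge2m>a$. If $2m<a$, it gives $a(L_u)\ge a$, and there are only $q^{a-1}$ such classes.

Otherwise $P=\pi^iOe_1\perp\pi^jOe_2$, where $i\le j$ and $e_1,e_2$ have unit norm. Then $a=2j$ and $d=q^{i+j}$. Choose $\nu$ so that $-\nu(e_2,e_2)$ is a nonsquare. For $y=\pi^{-j}e_2$,
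$$(y_u,y_u)=(-\pi_0)^{-j}\big((e_2,e_2)+\operatorname{Nm}(e_2,u)/\nu\big).$$
The bracket is a unit if $(e_2,u)\in O$, because norms are squares modulo $\pi$. Otherwise it is nonintegral. So $a(L_u)\ge a$, and equality forces $(e_2,u)\in O$. Integrality of $(u,u)$ then forces $u\in Oe_1\perp Oe_2$, which contains $P$ with index $d$. ∎

## 3. The analytic side

### 3.1. Removing the correction terms

The distribution of $T(x)$ is $\mathrm{GL}_n(O)$-invariant. So (1) holds for every $N$ as soon as $T+\pi_0^j\mathcal S_{-1}$ lies in the open orbit of $T$. Fix such a $j$. Fourier inversion, with $\operatorname{vol}\mathcal S_0=1$, gives
$$\alpha(N,L)=\int_{\pi_0^{-j}\mathcal S_0}G_N(Y)\,\psi(-\operatorname{tr}YT)\,dY,\qquad G_N(Y)=\int_{N^n}\psi(\operatorname{tr}YT(x))\,dx.\tag{4}$$
Clearly $G_{N\perp N'}=G_NG_{N'}$. Let $e=e(Y)\in\{0,\dots,n\}$ be the number of elementary divisors of $Y$ of negative valuation. Then
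$$G_{H_0}=q^eG_{H_{-1}},\qquad G_{\langle c\rangle}=\chi(c)^eG_{\langle1\rangle}\quad(c\in O_0^\times).\tag{5}$$

For the first identity, integrating out one isotropic line gives $G_{H_i}(Y)=\operatorname{vol}\{x\in O^n:\pi^{i+1}Yx\in O^n\}$, a power of $q$.

For the second, write $Y$ as an orthogonal sum of lines and planes $H_a$ with $a$ odd. A plane is isometric to its multiple by $c$, and contributes $0$ or $2$ to $e$. A line $\langle y\rangle$ contributes the factor
$$\int_{O_0}\psi(cyz^2)\,dz\int_{O_0}\psi(-cy\pi_0z^2)\,dz.$$
This is 1 if $y\in O_0$. Otherwise exactly one of $y$ and $y\pi_0$ has odd negative $\pi_0$-valuation, so the product of Gauss integrals depends on $c$ through the factor $\chi(c)$. This proves (5).

Since $I_n^\eta\cong H_0^i\perp I_{n-2i}^\eta$, we obtain
$$G_{N_i^\eta}=\lambda^eG_M,\qquad\lambda=-\epsilon\eta q^{-i}.$$
The pairs $(i,\eta)$ give exactly $n+1$ distinct numbers $\lambda$, including $\pm1$. Interpolate $z^e$ at these nodes and differentiate at $z=1$. For $0\le e\le n$ this gives
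$$e=\sum_\lambda a_\lambda\lambda^e,\qquad\text{where }a_\lambda=\frac1{\lambda-1}\prod_{\mu\ne1,\lambda}\frac{1-\mu}{\lambda-\mu}\text{ for }\lambda\ne1.$$

By (4) and (5), replacing $H_{-1}^k$ by $H_0^k$ adds $\int eG_M\,\psi(-\operatorname{tr}YT)\,dY$ to the derivative. A lattice of rank $n$ and sign $-\epsilon$ does not represent $L$. Hence
$$\partial\alpha(M\perp H_{-1}^k,L)+\sum_{i\ge1}a_{-q^{-i}}\,\alpha(N_i^\epsilon,L)=\partial\alpha(M\perp H_0^k,L)-a_{-1}\,\alpha(I_n^\epsilon,L).\tag{6}$$

The right side vanishes for nonintegral $L$, since integral lattices do not represent such $L$. In particular it vanishes at $N_j^\epsilon$ for $j\geq1$. Therefore $c_i=a_{-q^{-i}}$, and both sides of (6) equal $\alpha(M,M)\,\partial\mathrm{Den}(L)$. For $n=3$ this gives $c_1=q^2/(q+1)$, in agreement with [HSY].

### 3.2. Proof of (2)

For $N$ unimodular of rank $m$,
$$\alpha(N,L)=\sum_{P\supset L}\big(q^n[P:L]\big)^{n-m}\,\#\{\text{isometric injections }\bar P\to\bar N\}.\tag{7}$$

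To see this, sort injective maps $L\to N$ by the preimage $P\subset L_F$ of $N$. Passing from a basis of $P$ to one of $L$ multiplies volumes in $N^n$ by $[P:L]^{-m}$, and volumes of hermitian matrices by $[P:L]^{-n}$. It remains to treat tuples $x$ that are independent modulo $\pi$. For these, $z\mapsto T(x+\pi^iz)-T(x)$ induces a linear surjection $\bar N^n\to\mathcal S_i/\mathcal S_{i+1}$ for each $i\ge1$. So the Gram matrix is equidistributed on $T(x)+\mathcal S_1$ as the tuple ranges over $x+\pi N^n$. We may thus compute their density with $j=1$, which gives (7).

In particular $\alpha(M,M)=|\mathrm O(\bar M)|$, and $\alpha(I_n^\epsilon,L)$ is $|\mathrm O(\bar I_n^\epsilon)|$ times the number of unimodular $P\supset L$.

Opposite nodes $\pm\mu$ cancel in the product defining $a_{-1}$. So $a_{-1}=-\frac12$ for odd $n$, while for $n=2s$
$$a_{-1}=\frac12\cdot\frac{1+\epsilon q^{-s}}{1-\epsilon q^{-s}}=\frac{|\mathrm O(\bar M)|}{2\,|\mathrm O(\bar I_n^\epsilon)|}.$$
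In both cases the last term of (6) contributes $(-1)^{n-1}/2$ to $\partial\mathrm{Den}(L)$ for each unimodular $P$.

Now apply (7) to $N=M\perp H_0^k$ with $k$ large. Fix $P$, of type $t$. First embed a nondegenerate subspace of $\bar P$ of codimension $\max(t,1)$. The number of ways is a polynomial in $q^k$. By Witt's theorem its value at $k=0$ is $|\mathrm O(\bar M)|/|\mathrm O(W)|$, where $W$ is the orthogonal complement in $\bar M$.

Let $f(k)$ count the ways to complete the embedding in $W\perp\bar H_0^k$. The formulas below vanish at $k=0$, so $P$ contributes $\partial f/|\mathrm O(W)|$.

If $t=0$, we count vectors of a fixed nonzero norm that the line $W$ does not represent. So $f=q^{2k}-q^k$, and the contribution is $1/2$.

If $t>0$, we count $t$-tuples spanning a totally isotropic $t$-space, choosing one vector at a time. The number of nonzero isotropic vectors is $q^{2m}-1$ in dimension $2m+1$, and $(q^m+\eta)(q^{m-1}-\eta)$ in dimension $2m$ and sign $-\eta$. Omit the factor $q^{t(t-1)/2}$ common to $f$ and $|\mathrm O(W)|$. For $t=2s+1$ the contribution is
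$$\frac{\partial\prod_{i=-s}^s(q^{2k+2i}-1)}{2\prod_{i=1}^s(1-q^{-2i})}=b_s.$$
For $t=2s$, the space $W$ has sign $-\eta$ with $\eta=\chi(P_+)$, and the contribution is
$$\frac{\partial\big[(q^{k+s}+\eta)(q^{k-s}-\eta)\prod_{i=1-s}^{s-1}(q^{2k+2i}-1)\big]}{2(1+\eta q^{-s})\prod_{i=1}^{s-1}(1-q^{-2i})}=(1-\eta q^s)\,b_{s-1}.$$
In total each $P$ contributes $\gamma(P)$. This proves (2).

### 3.3. The rules for $\gamma$

Rules (R1) and (R2) are immediate. For (R3), let $L$ have full type and rank $r\ge2$. Write $r=2s$ or $r=2s+1$.

For $c\in\mathbb F_q$, let $A(c)$ count the $u\in\pi L^\sharp/L$ for which $(u,u)$ is integral with residue $c$. With $\chi(0)=0$ and a constant $A_*$, we claim
$$A(c)=A_*+\chi(L)\,q^{s-r}d(L)\cdot\begin{cases}1_{c=0}&r=2s,\\ \chi(c)&r=2s+1.\end{cases}\tag{8}$$

Choose a unimodular $I\supset L$ in $L_F$ and put $J=L+\pi I$. Then $(J,J)\subset\pi O$ and $\pi J^\sharp=\pi L^\sharp\cap I$. For $z\in J$,
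$$(u+z,u+z)\equiv(u,u)+\operatorname{tr}_{F/F_0}(u,z)\pmod{\pi_0}.$$
Hence on a coset $u+J$ with $u\notin\pi J^\sharp$, all residues $c$ occur with equal volume. Up to a constant, we may therefore replace $\pi L^\sharp$ by $I$ when measuring volumes. So $A(c)$ is a constant plus $q^{-r}d(L)\,\#\{x\in\bar I:(x,x)=c\}$. The usual count of points on a quadric gives (8).

The lattice $L_u$ is integral exactly when $(u,u)\in O_0$. Multiplication by $\pi$ shows that there are $q^rA(0)$ such classes. Let $\bar\nu$ be the residue of $\nu$, and put $\epsilon=\chi(L\perp Ow)$. The integral $L_u$ fall into three kinds.

- If $u\notin\pi L^\sharp$, then $L_u\cong H_0\perp(L_u)_+$. The type is $r-1$ and $\chi((L_u)_+)=\epsilon$.
- If $u\in\pi L^\sharp$ and $(u,u)+\nu$ has residue $c\ne0$, the type is $r$ and $\chi((L_u)_+)=\chi(L)\chi(\nu)\chi(c)$.
- If $u\in\pi L^\sharp$ and that residue is $0$, the type is $r+1$.

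Assign the value of the first kind to all $q^rA(0)$ classes, then correct for the other two kinds. For $r=2s$ this gives
$$\sum_u\gamma(L_u)=b_{s-1}\Big[q^r\big(A(0)-A(-\bar\nu)\big)-\chi(L)\chi(\nu)q^s\sum_{c\ne0}\chi(c)A(c-\bar\nu)\Big].$$
By (8) this is $0$ if $\bar\nu=0$, and $-d(L)(1-\chi(L)q^s)b_{s-1}$ otherwise.

For $r=2s+1$ we have $\sum_cA(c)=qA(0)$, so
$$\sum_u\gamma(L_u)=\frac{b_s}{1+\epsilon q^s}\Big[q^r\big(A(0)-A(-\bar\nu)\big)+\epsilon q^s\Big(\sum_cA(c)-qA(-\bar\nu)\Big)\Big]=\epsilon q^{s+1}b_s\big(A(0)-A(-\bar\nu)\big).$$
This is $0$ if $\bar\nu=0$. Otherwise it is $-d(L)b_s$, because $\epsilon=\chi(L)\chi(-\nu)$. Theorem 2(b) follows. ∎

## 4. Special divisors and the first two rules

### 4.1. The normal bundle

Let $\mathbb D$ be the covariant crystal of $X$ evaluated on $\mathcal N$, so that $\operatorname{Lie}X=\mathbb D/\mathrm{Fil}$. Write $\Pi=\iota(\pi)$. Since $\mathbb D$ is locally free over $O\otimes_{O_0}\mathcal O_{\mathcal N}$, we have $\ker(\Pi\pm\pi)=(\Pi\mp\pi)\mathbb D$.

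The polarization gives a line subbundle $\mathcal F^\perp\cong\mathcal Q^{-1}$ of $\mathrm{Fil}$. Dualizing the conditions on $\mathcal F$ gives
$$(\Pi-\pi)\mathrm{Fil}\subset\mathcal F^\perp\subset(\Pi-\pi)\mathbb D.$$
Therefore $\mathcal L=(\Pi-\pi)^{-1}(\mathcal F^\perp)/\mathrm{Fil}$ is a line subbundle of $\operatorname{Lie}X$ containing $(\Pi+\pi)\operatorname{Lie}X$. Let $E$ be the zero scheme of $\Pi+\pi:\mathcal Q\to\mathcal L$.

**Lemma 4.**

*(a) $E$ is a Cartier divisor. It is a disjoint union of spaces $E_I\cong\mathbb P^{n-1}_\kappa$, indexed by the unimodular lattices $I$ of $\mathbb V$. On $E_I$ we have $\mathcal L\cong\mathcal O(-1)$ and $\mathcal O(E)\cong\mathcal O(-2)$. The divisor $\mathcal Z(x)$ contains $E_I$ if $x\in I$, and misses it otherwise.*

*(b) For $x\ne0$, the bundles $\mathcal O(\mathcal Z(x))$ and $\mathcal L$ are isomorphic on $\mathcal Z(x)$.*

*Proof.* (a) The composite $\mathcal Q\to\mathcal L\to\mathcal Q$ is $2\pi$. So $E$ is Cartier, and it is the locus where $\pi=0$ and $\mathrm{Fil}=\Pi\mathbb D$. At a $\kappa$-point this says $\mathsf M=\sigma\mathsf M$, that is, $\mathsf M=I\otimes\breve O$. By Grothendieck–Messing theory the condition allows no deformation of $X$, while $\mathcal F$ is arbitrary. On the resulting projective space $\mathcal Q=\mathcal O(1)$, and $\Pi$ identifies $\mathcal L$ with $\mathcal F^\perp$.

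(b) On the first-order neighbourhood of $\mathcal Z(x)$, the obstruction to lifting $x$ is a map $\mathrm{Fil}\,\mathcal G\to\operatorname{Lie}X$ with zero scheme $\mathcal Z(x)$. Its source is the trivial line bundle $(\Pi+\pi)\mathbb D(\mathcal G)$, so it takes values in $\mathcal L$. It therefore trivializes $\mathcal L(-\mathcal Z(x))$ on $\mathcal Z(x)$. ∎

### 4.2. Cycles of corank one

**Lemma 5.** *Let $L\subset\mathbb V$ be a lattice of rank $n-1$, and put $Z=\mathcal Z(L)$.*

*(a) $Z_{\rm red}$ is proper, and $\pi$ generates an ideal of definition of $Z$.*

*(b) The generic fibre of $Z$ is finite and reduced.*

*(c) At a point $z$ of the generic fibre, the $x\in\mathbb V$ that lift form a lattice $P_z\supset L$ of rank $n-1$ and type at most 1.*

*Proof.* (a) An integral lattice containing $L$ projects into $L^\sharp$. So its projection to the anisotropic line $L_F^\perp$ is also bounded. Hence only finitely many vertex lattices contain $L$, and $Z_{\rm red}$ is proper by (F3).

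For the second claim, it suffices to show that every map $\operatorname{Spf}\kappa[[t]]\to Z$ factors through $Z_{\rm red}$. On the geometric generic fibre of $\operatorname{Spec}\kappa[[t]]$, the group $X$ is isogenous to $\mathbb Y^{n-1}\times X'$. Here $X'$ has dimension 1, relative height 2 and an action of $F$, so it is supersingular. By (F5) and rigidity, the framing extends over $\operatorname{Spec}\kappa[[t]]$. The map therefore comes from a reduced scheme, and factors through $Z_{\rm red}$.

(b) Let $K/\breve F$ be finite, and consider a deformation of a point of $Z(O_K)$ to $O_K[\varepsilon]$. After inverting $\pi$, the Hodge filtration splits into $\Pi$-eigenspaces of ranks $n-1$ and $1$. The first is spanned by the constant submodules $x(\mathrm{Fil}\,\mathcal G)$ for $x\in L$. The second is its annihilator in the other eigenspace. So the deformation is trivial. The quasi-compact generic fibre thus has zero tangent spaces.

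(c) If $P_z$ had rank $n$, then $X$ would be $O$-linearly isogenous to $\mathcal G^n$, contrary to its signature.

Passing to Tate modules embeds $P_z$ isometrically in $\operatorname{Hom}_O(T_p\mathcal G,T_pX)$. This lattice is unimodular because the polarizations are principal. A homomorphism that is divisible by $\pi$ on Tate modules kills the flat group scheme $\mathcal G[\pi]$, so it is itself divisible by $\pi$. Thus $\bar P_z$ is a hyperplane in a nondegenerate quadratic space, and its radical has dimension at most 1. ∎

In particular, $\mathcal Z(L)$ is a proper scheme when $L$ has rank $n$.

### 4.3. Additivity

Let $D_1,\dots,D_n$ be effective Cartier divisors whose intersection $S$ is a proper scheme. Their intersection number is additive in each $D_i$. Since $\mathcal N$ is only a formal scheme, we recall why.

Filter the Koszul complex by powers of the ideal of $S$, as in [Se, IV.A.3]. Its class in the Grothendieck group $G_0(S)$ of coherent sheaves is then the derived restriction of the normal cone of $S$ to the zero section of $\bigoplus\mathcal O(D_i)|_S$. The cone is an $n$-dimensional scheme, and the zero section is cut out by $n$ Cartier divisors. So the class is a combination of closed points, and twisting by a line bundle does not change its Euler characteristic. Additivity follows from $0\to\mathcal O_{D'}(-D)\to\mathcal O_{D+D'}\to\mathcal O_D\to0$.

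### 4.4. Rules (R1) and (R2) for $g$

For $n=1$ we have $\mathcal N=\operatorname{Spf}\breve O$, and $X$ is $\mathcal G$ with the conjugate action. If $v((x,x))=2a\ge0$, then (F4) gives $\operatorname{Int}(Ox)=a+1$. This is (R1).

Let $n\ge2$, and let $w\in\mathbb V$ have unit norm $\nu$. On $\mathcal Z(w)$, the composite of $w$ with its adjoint is $\nu$ times an idempotent, which splits $X=X'\times\mathcal G$. The locus in $\mathcal Z(w)$ where $\operatorname{Lie}\mathcal G\to\mathcal Q$ vanishes is therefore the model $\mathcal N_{n-1}$ attached to $w^\perp$. By (F1) it is a flat Cartier divisor in $\mathcal N$.

The composite $\operatorname{Lie}\mathcal G\to\mathcal Q\to\mathcal L$ is zero, so $\mathcal Z(w)\le\mathcal N_{n-1}+E$. With Lemma 4(a) this gives
$$\mathcal Z(w)=\mathcal N_{n-1}+\sum_{I\ni w}E_I.\tag{9}$$

For $x\perp w$, the divisor $\mathcal Z(x)$ restricts to the corresponding special divisor of $\mathcal N_{n-1}$. So for $L\subset w^\perp$ of rank $n-1$, additivity and Lemma 4 give
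$$\operatorname{Int}(L\perp Ow)=\operatorname{Int}(L)+(-1)^{n-1}\#\{I\supset L\perp Ow\}.$$
The integral overlattices of $L\perp Ow$ are the $P\perp Ow$ with $P\supset L$. Hence (R2) holds.

## 5. Curves in the reduced locus

We begin with the Chern class computation. For a subbundle $U$ of a trivial bundle $V\otimes_{\mathbb F_q}\mathcal O_C$, let $U^{(q)}\subset V\otimes\mathcal O_C$ be its pullback by the $q$-power Frobenius.

**Lemma 6.** *Let $C$ be a smooth connected projective curve over $\kappa$, and let $V$ be a finite-dimensional $\mathbb F_q$-space. Let $U\subset U^+\subset V\otimes\mathcal O_C$ be subbundles of ranks $r\ge1$ and $r+1$, with $U^{(q)}\subset U^+$.*

*For $x\in V$, let $\phi(x)$ be the length of the locus $\{x\in U\}\subset C$ if this is finite, and $\deg(U^+/U)$ otherwise. Let $y\in V^*$ be nonzero on $U^+$, vanishing there along a divisor of degree $m$. Then*
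$$\sum_{y(x)=1}\phi(x)=q^{r-1}\big(\deg U^+-q\deg U+m\big).$$

*Proof.* The bundle $K=\ker(y|_{U^+})$ has rank $r$ and degree $\deg U^++m$. On the smooth $r$-fold $\mathbb P(U)$ of lines in $U$, the formula
$$z\longmapsto z^{(q)}-y(z)^{q-1}z$$
defines a section of $K\otimes\mathcal O(q)$. On $\mathbb P(V_\kappa)$, the same formula cuts out the reduced points $[x]$ with $x\in V$ and $y(x)=1$. So the zero scheme of our section is the disjoint union of the corresponding loci $\{x\in U\}$.

A finite locus contributes its length to the top Chern class. A locus equal to $C$ has normal bundle $U/\mathcal O_Cx$ and forces $m=0$. By the excess intersection formula [Fu, §6.3, §14.1] it contributes $\deg K-\deg U=\phi(x)$.

Finally, $h=c_1(\mathcal O(1))$ satisfies $h^r=-\deg U$. Thus $c_r(K\otimes\mathcal O(q))=-q^r\deg U+q^{r-1}\deg K$. ∎

Give unimodular lattices of $\mathbb V$ volume 1, and put
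$$\hat\phi(y)=\int_{\mathbb V}\phi(x)\,\psi\big(\operatorname{tr}_{F/F_0}\pi^{-1}(x,y)\big)\,dx.$$
Then $\hat1_P=\operatorname{vol}(P)\,1_{P^\sharp}$ for every lattice $P$ of rank $n$.

**Proposition 7.** *Let $C$ be a smooth connected projective curve over $\kappa$, mapping to $\mathcal Z(\Lambda')$ for some vertex lattice $\Lambda'$. Put $\phi_C(x)=C\cdot\mathcal Z(x)$ for $x\ne0$, and $\phi_C(0)=\deg\mathcal L|_C$. Then*
$$\hat\phi_C(y)=-\phi_C(y)+\sum_{I\ni y}C\cdot E_I.\tag{10}$$

*Proof.* Write $\phi=\phi_C$. The $x$ that lift on all of $C$ form an integral lattice $\Lambda\supset\Lambda'$, hence a vertex lattice. The function $\phi$ is supported on $\Lambda^\sharp$. It equals $\deg\mathcal L|_C$ on $\Lambda$, by Lemma 4(b). Elsewhere it is the length of the locus where $x$ lifts, which depends only on $x\bmod\Lambda$.

So both sides of (10) are functions on $V=\Lambda^\sharp/\Lambda$. This space is symplectic under $\pi(\,,)\bmod\pi$, say of dimension $2r$. If $r=0$, then $C$ maps to $E_\Lambda$, and (10) follows from Lemma 4(a). Assume $r>0$. Then $C$ does not map into $E$.

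*Step 1: the bundles.* Define $\theta:V\otimes\mathcal O_C\to\operatorname{Lie}X$ by sending $x\in\Lambda^\sharp$ to the derivative of the homomorphism $\pi x$. At a point with Dieudonné lattice $\mathsf M$, it is multiplication by $\pi$ into $\mathsf M/\pi\sigma^{-1}\mathsf M$. Thus $U=\ker\theta$ is a Lagrangian subbundle, with fibres $\sigma^{-1}\mathsf M/(\Lambda\otimes\breve O)$. The fibres of $U^{(q)}$ are $\mathsf M/(\Lambda\otimes\breve O)$.

We claim that $C\times_{\mathcal N}\mathcal Z(x)=\{x\in U\}$ as schemes. On an Artinian subscheme of $C$, $x$ lifts exactly when $\pi x$ kills $\mathbb Y[\pi]$. In a formal coordinate $T$ on $\mathbb Y$, this means $\pi x\equiv0\bmod T^q$. If $\pi x$ has leading term $cT^j$, then commutation with Teichmüller units gives $j\equiv1\bmod(q-1)$. So $j\ge q$ exactly when the derivative vanishes, which proves the claim.

The framing gives a quasi-isogeny $X\to\Lambda^\sharp\otimes_O\mathbb Y$. It is a homomorphism at every closed point, hence on the reduced curve $C$. Its derivative induces a surjection $\operatorname{Lie}X\to U^{(q)}$ whose composite with $\theta$ is $\Pi$, as one checks on fibres. Therefore $\theta(U^{(q)})=\mathcal L(-E)$.

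The image of $\theta$ is a subbundle, so it contains $\mathcal L$. Put $U^+=\theta^{-1}\mathcal L$. Then $U^+/U=\mathcal L$, and $\phi$ is the function of Lemma 6.

The subbundle $W=(U^+)^\perp$ lies in both $U$ and $U^{(q)}$, and $\deg W=\deg U^+$. The divisor $E|_C$ is the zero divisor of $U^{(q)}/W\to U^+/U$. Hence
$$C\cdot E-\phi(0)=\deg U^+-q\deg U.\tag{11}$$

*Step 2: the transform.* Apply Lemma 6 to $V\oplus\mathbb F_q$, $U\oplus\mathcal O_C$, $U^+\oplus\mathcal O_C$ and the last coordinate. It gives
$$\sum_{x\in V}\phi(x)=q^r(\deg U^+-q\deg U).$$
Since $\operatorname{vol}\Lambda=q^{-r}$, this and (11) prove (10) at $y=0$.

Let $y\in V$ be nonzero, and view it as a linear form through the pairing. It is nonzero on $U=U^\perp$, by the definition of $\Lambda$. Since $\phi$ is $\mathbb F_q^\times$-invariant, Lemma 6 gives
$$\hat\phi(y)=q^{-r}\Big(\sum_x\phi(x)-q\sum_{y(x)=1}\phi(x)\Big)=-m.$$

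*Step 3: the number $m$.* It remains to show $m=\phi(y)-\sum_{I\ni y}C\cdot E_I$. Work at a point of $C$ with parameter $t$. Let $a$ and $e$ be the multiplicities of $\mathcal Z(y)$ and $E$ there. Then $y(U)=(t^a)$ and $y(U^{(q)})=(t^{qa})$.

If $a=0$, all terms vanish at this point. If $a>0$, any $E_I$ through the point has $y\in I$, so we must show $y(U^+)=(t^{a-e})$. For $e=0$ this follows from $U^+=U+U^{(q)}$. For $e>0$, choose local sections with
$$U=W+\langle z_1\rangle,\qquad U^+=U+\langle z_2\rangle,\qquad U^{(q)}=W+\langle z_1+t^ez_2\rangle.$$
Both $y(W)$ and $y(z_1)+t^ey(z_2)$ vanish to order at least $qa>a$. So $y(z_1)$ has order $a$ and $y(z_2)$ has order $a-e$, as required. ∎

## 6. Rule (R3) for $g$

Let $L$ have full type and rank $n-1\ge2$. Put $\mathbb V=L_F\perp Fw$ and $Z=\mathcal Z(L)$, and let $\mathrm{pr}$ be the projection to $Fw$. Let $u$ run over representatives of $L^\sharp/L$, and define effective divisors
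$$D=\sum_u\mathcal Z(u+w)+\begin{cases}d(L)\,\mathcal N_{n-1}&\text{if $\nu$ is a unit,}\\0&\text{otherwise,}\end{cases}\qquad D'=\sum_u\mathcal Z(u+w/\pi).$$
By Lemma 5, both meet $Z$ in proper schemes.

**Step 1: $D$ and $D'$ have the same degree on every curve in $Z_{\rm red}$.** With $w^*=w/\nu$, consider the identity
$$\sum_{u\in L_F/L}\big(\phi(u+w)-\phi(u+w/\pi)\big)=d(L\perp Ow)\big(\hat\phi(w^*)-\hat\phi(w^*/\pi)\big).\tag{12}$$
It holds for $\phi=1_P$ whenever $P$ is a lattice of rank $n$ containing $L$. Indeed, both sides equal $[P\cap L_F:L]$ if $\mathrm{pr}\,P=Ow$, and zero otherwise.

Let $C$ be the normalization of a curve in $Z_{\rm red}$. It maps to one of the finitely many $\mathcal Z(\Lambda')$ that cover $Z_{\rm red}$. The function $\phi_C$ is compactly supported, $O^\times$-invariant, and invariant under translation by a vertex lattice $\Lambda\supset L$. The $O^\times$-orbits in $\mathbb V/\Lambda$ are the sets of generators of cyclic submodules. So $\phi_C$ is a linear combination of such functions $1_P$, and it satisfies (12).

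Terms with $u\notin L^\sharp$ vanish. By (10), $\hat\phi_C$ vanishes on vectors of nonintegral norm. These include $w^*/\pi$, and also $w^*$ unless $\nu$ is a unit. If $\nu$ is a unit, then (9) and (10) give $\hat\phi_C(w^*)=-C\cdot\mathcal N_{n-1}$. Thus (12) says $C\cdot D=C\cdot D'$.

**Step 2: a class supported on $Z_{\rm red}$.** Let $\mu$ be the Möbius function of the integral overlattices of $L$, defined by $\sum_{L\subset L'\subset P}\mu(L')=1_{P=L}$. For each $L'$, choose a basis and let $K(L')$ be the derived intersection of its $n-1$ special divisors. Put
$$\xi=\sum_{L'\supset L}\mu(L')\,[K(L')]\in G_0(Z).$$

Let $z$ be a point of the generic fibre of $Z$. If $L'\subset P_z$, the $n-1$ equations of $\mathcal Z(L')$ form a regular system of parameters at $z$, by Lemma 5(b). So $K(L')$ has multiplicity 1 at $z$. Otherwise it has multiplicity 0. Hence $\xi$ has multiplicity $1_{P_z=L}$ at $z$. This is zero, since $t(P_z)\le1<t(L)$.

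By Lemma 5(a), (b) and dévissage, $\xi$ is therefore the image of a class $\xi_0\in G_0(Z_{\rm red})$. It follows that
$$\xi\cdot D:=\chi(\mathcal N,\xi\otimes^{\mathbb L}\mathcal O_D)=\chi(Z_{\rm red},\xi_0)-\chi\big(Z_{\rm red},\xi_0(-D)\big).$$
By Riemann–Roch [Fu, §18.3], this depends only on the degrees of $D$ on curves in $Z_{\rm red}$. So Step 1 gives $\xi\cdot D=\xi\cdot D'$.

**Step 3: evaluation.** By (F2) and Möbius inversion, for $x\notin L_F$,
$$\xi\cdot\mathcal Z(x)=\sum_{L'}\mu(L')\operatorname{Int}(L'+Ox)=\sum_{\substack{P\ni x\\P\cap L_F=L}}g(P),$$
where $P$ runs over integral lattices of rank $n$. Likewise $\xi\cdot\mathcal N_{n-1}=g(L)$ when $\nu$ is a unit.

Summing over $x=u+w$ counts once each $P$ with $P\cap L_F=L$ and $w\in\mathrm{pr}\,P$. Summing over $x=u+w/\pi$ counts those with $w/\pi\in\mathrm{pr}\,P$. The difference counts those with $\mathrm{pr}\,P=Ow$, which are exactly the integral $L_u$. By additivity (§4.3),
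$$0=\xi\cdot D-\xi\cdot D'=\sum_ug(L_u)+\begin{cases}d(L)\,g(L)&\text{if $\nu$ is a unit,}\\0&\text{otherwise.}\end{cases}$$
This is (R3). It completes the proof of Theorem 2, and hence of Theorem 1. ∎
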